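# Approximate Monotone Local Search by Random Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Kulik, Marx, Neuen and Sharma showed that, for monotone subset minimization problems, an α-approximate extension algorithm with running time $O^*(c^k)$ yields an α-approximation algorithm with running time $O^*(d^n)$. The base $d$ is defined by an equation involving the Kullback–Leibler divergence. We give a short, self-contained proof of this theorem. We delete random elements from the universe one at a time and observe that a simple potential does not decrease in expectation. The proof uses no binomial coefficients, no entropy estimates and no choice of sample size. As a by-product, the overhead of derandomization drops from $2^{o(n)}$ to a polynomial.

## 1. The theorem

An instance of a *monotone subset minimization problem* describes a universe $U$ of $n$ elements and a family $\mathcal F\subseteq 2^U$ of *solutions*. The family contains $U$ and is closed under taking supersets. Computing $U$ and testing membership in $\mathcal F$ take polynomial time. An *α-approximation algorithm* returns a solution whose size is at most α times the minimum.

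An *α-extension algorithm* $\mathrm{Ext}(X,\ell)$ receives the instance, a set $X\subseteq U$ and an integer $\ell\ge0$, and returns a set $Y\subseteq U$. If $X$ can be made a solution by adding at most $\ell$ elements, then with probability at least a constant $\gamma>0$,
$$X\cup Y\in\mathcal F\quad\text{and}\quad |Y|\le\alpha\ell .$$

Fix constants $\alpha\ge1$ and $c>1$. Following [1], let $d=\mathrm{amls}(\alpha,c)$ be the unique number in $\left(1,1+\frac{c-1}{\alpha}\right)$ such that
$$
\mathcal D\left(\frac1\alpha\,\middle\|\,\frac{d-1}{c-1}\right)=\frac{\ln c}{\alpha},
\qquad\text{where}\quad
\mathcal D(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}.
\tag{1}
$$
We use the conventions $0\ln0=0$ and $0^0=1$. The notation $O^*$ hides factors polynomial in the size of the instance.

**Theorem 1** (the main theorem of [1]). *If a monotone subset minimization problem has a randomized α-extension algorithm with running time $O^*(c^\ell)$, then it has a randomized α-approximation algorithm with running time $O^*(d^n)$ and constant success probability.*

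### Previous proofs

The case $\alpha=1$, where $d=2-1/c$, is due to Fomin, Gaspers, Lokshtanov and Saurabh [2]. They introduced the method of sampling a set and then extending it. Gaspers [5] recently rederived and generalized their bound, using a generating function over the samples contained in a solution.

For $\alpha>1$ the sample may also contain elements outside the solution, which makes the analysis harder. The proof in [1, Section 3 and Appendix B] has these steps:

1. Express the running time through a hypergeometric tail, minimized over the sample size.
2. Estimate the binomial coefficients by entropies.
3. Remove the integrality constraints with a perturbation lemma for the entropy function.
4. Identify the optimal sample size and evaluate the exponent there through a divergence identity.
5. Bound the resulting sum separately over two ranges of the size of the optimum.

The same authors later allowed the two approximation ratios to differ, and proved that $d$ is optimal in an oracle model [3]. That work also passes from hypergeometric tails to a continuous optimization problem. Their weighted version [4] uses [3] as a black box. The proof in [1] is the simplest earlier proof of Theorem 1 that I know.

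### What is new

The five steps above are replaced by Lemma 2, a potential argument about deleting one random element. It treats all sizes of the optimum together, and it loses only a constant factor, which is 1 when α is an integer. Sections 2 and 3 prove Theorem 1 for all $\alpha\ge1$ and $c>1$ without using any outside result.

Two ingredients are not new. The condition that a $1/\alpha$ fraction of the sample lies in the optimum comes from [1]. Giving every cost level an equal share of the time is familiar from restart strategies [6]. Gaspers [5] uses that schedule for monotone local search and also analyzes it through the expected reciprocal cost.

Section 4 is not needed for Theorem 1. It combines the lemma with a standard construction to improve the deterministic running time $O^*(d^{\,n+o(n)})$ of [1, 3] to $O^*(d^n)$.

## 2. The deletion lemma

Put
$$a=\frac1\alpha,\qquad \delta=\frac{d-1}{c-1}\in(0,a),\qquad \rho=\frac{1-a}{1-\delta}\in[0,1).$$
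Rearranging the definition of δ, and exponentiating α times equation (1), gives
$$
d=c\delta+(1-\delta),\qquad c=\frac a\delta\,\rho^{\alpha-1}.
\tag{2}
$$
Let $K=1$ if α is an integer, and $K=1/\rho$ otherwise.

A *random chain* $U=X_0\supset X_1\supset\dots\supset X_n=\emptyset$ is obtained by repeatedly deleting a uniformly random remaining element. Given $S\subseteq U$, call a set $X$ *dense* if $|X|\le\alpha|X\cap S|$. The empty set is dense, so every chain contains a dense set.

**Lemma 2.** *Fix $S\subseteq U$, and let $Z$ be the first dense set of a random chain. Then*
$$\mathbb E\left[c^{-|S\setminus Z|}\right]\ \ge\ \frac1{Kd^{\,n}}.$$

*Proof.* If $U$ is dense, the left side is 1. So assume that it is not. Define the potential
$$
L(X)=\max_{\delta\le\theta\le a}L_\theta(X),\qquad\text{where}\quad
L_\theta(X)=\left(\frac\theta\delta\right)^{|X\cap S|}\left(\frac{1-\theta}{1-\delta}\right)^{|X\setminus S|}.
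$$
For nonempty $X$, write $\kappa=|X\cap S|/|X|$. The derivative of $\ln L_\theta(X)$ with respect to θ is $|X|\frac{\kappa-\theta}{\theta(1-\theta)}$. Hence the maximum is attained at the point of $[\delta,a]$ nearest to κ.

**Start: $L(U)\ge c^{|S|}d^{-n}$.** Take $\theta=c\delta/d$. By (2) we have $1<d<c$ and $c\delta\le a$, so $\theta\in[\delta,a]$. Also by (2), $1-\theta=(1-\delta)/d$. Therefore
$$L(U)\ge L_\theta(U)=(c/d)^{|S|}(1/d)^{n-|S|}=c^{|S|}d^{-n}.$$

**Step: if $X$ is not dense and $v\in X$ is uniformly random, then $\mathbb E\,L(X\setminus\{v\})\ge L(X)$.** Here $\kappa<a$, so the maximizer for $X$ is $\theta=\max\{\kappa,\delta\}\in(0,1)$. The element $v$ lies in $S$ with probability κ. Keeping the same θ after the deletion gives
$$
\mathbb E\,L(X\setminus\{v\})\ \ge\ \mathbb E\,L_\theta(X\setminus\{v\})
\ =\ L(X)\left(\frac{\kappa\delta}{\theta}+\frac{(1-\kappa)(1-\delta)}{1-\theta}\right).
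$$
The bracket equals 1 both for $\theta=\kappa$ and for $\theta=\delta$.

**Stop: $L(Z)\le Kc^{|Z\cap S|}$.** Write $j=|Z\cap S|$ and $|Z|=\alpha j-s$. Since $Z$ is dense, $s\ge0$. Its predecessor in the chain is not dense, so $|Z|+1>\alpha j$, that is, $s<1$. In particular, $s=0$ if α is an integer. Since $Z$ is dense, $\theta=a$ is a maximizer for $Z$ (trivially so if $Z=\emptyset$). By (2),
$$
L(Z)=\left(\frac a\delta\right)^{j}\rho^{(\alpha-1)j-s}=c^{\,j}\rho^{-s}\le Kc^{\,j}.
$$

Now freeze the chain when it reaches $Z$. None of its $n$ steps decreases the expected potential, so
$$
c^{|S|}d^{-n}\ \le\ L(U)\ \le\ \mathbb E\,L(Z)\ \le\ K\,\mathbb E\left[c^{|Z\cap S|}\right].
$$
Dividing by $Kc^{|S|}$ proves the lemma. ∎

*Remark.* The quantity $L_\theta(X)$ is the classical likelihood ratio between a coin of bias θ and a coin of bias δ, evaluated on the pattern of $S$ inside $X$. The proof also explains the formula for $d$. The Step holds for every $\delta\in(0,a)$. Equation (1) selects the δ for which the Stop yields a factor $c$ per element of $Z\cap S$. The Start then gives the base $c\delta+1-\delta$.

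## 3. Proof of Theorem 1

**Algorithm.** Let $T=2Kd^n$.

> For each $\ell=0,\dots,n$, draw $N_\ell=\lfloor T/c^\ell\rfloor$ independent random chains. For every set $X$ of each of these chains, compute $X\cup\mathrm{Ext}(X,\ell)$. Return the smallest solution among $U$ and the computed sets.

**Running time.** Say that a call $\mathrm{Ext}(X,\ell)$ has *cost* $c^\ell$. The total cost is
$$
\sum_{\ell=0}^n (n+1)N_\ell\,c^\ell\le(n+1)^2\,T,
\tag{3}
$$
so the running time is $O^*(d^n)$.

**Correctness.** Let $S$ be a minimum solution. Call a chain drawn in round $\ell$ a *hit* if its first dense set $Z$ satisfies $|S\setminus Z|=\ell$, and let $p_\ell$ be the probability of this event. Since $\sum_\ell p_\ell=1$, Lemma 2 gives
$$
\sum_\ell N_\ell\, p_\ell\ \ge\ \sum_\ell\left(Tc^{-\ell}-1\right)p_\ell
\ =\ T\,\mathbb E\left[c^{-|S\setminus Z|}\right]-1\ \ge\ \frac{T}{Kd^n}-1 .
$$
The chains are independent, so
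$$
\Pr[\text{no hit}]=\prod_\ell(1-p_\ell)^{N_\ell}\le\exp\left(1-\frac{T}{Kd^n}\right).
\tag{4}
$$
For our choice of $T$, this bound is $1/e$.

Suppose that there is a hit, and consider the call $\mathrm{Ext}(Z,\ell)$ made for the first one. Adding the $\ell$ elements of $S\setminus Z$ to $Z$ gives a superset of $S$, which is a solution. So with probability at least γ the call returns a set $Y$ with $Z\cup Y\in\mathcal F$ and
$$
|Z\cup Y|\ \le\ |Z|+\alpha\ell\ \le\ \alpha|Z\cap S|+\alpha|S\setminus Z|\ =\ \alpha|S| .
$$
The algorithm therefore succeeds with probability at least $\gamma(1-1/e)$. ∎

As in [1], we regard α and $c$ as fixed constants with which the algorithm can compute. The exact value of $d$ is not needed. Any nonnegative integers $N_\ell$ between $Tc^{-\ell}-1$ and $2Tc^{-\ell}$ will do, so it suffices to find $O(\log n)$ bits of $d$ by bisection.

## 4. A by-product: derandomization with polynomial overhead

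**Theorem 3.** *If the extension algorithm in Theorem 1 is deterministic, then there is a deterministic α-approximation algorithm with running time $O^*(d^n)$.*

We run the greedy set cover algorithm on a constant number of blocks and take a product. Dantsin et al. [7] use this device for covering codes, and products of extension queries appear in [4].

We need one outside result, due to Chvátal [8]. Consider a weighted set cover instance with $M$ points, and repeatedly pick a set of least cost per newly covered point. The resulting cover costs at most $1+\ln M$ times the optimum.

*Proof.* A *query* on a set $V$ is a pair $(X,\ell)$ with $X\subseteq V$ and $\ell\in\{0,\dots,|V|\}$. It has cost $c^\ell$, and it *covers* $S\subseteq V$ if
$$
|X|\le\alpha|X\cap S|\quad\text{and}\quad|S\setminus X|=\ell.
\tag{5}
$$
A *cover for $V$* is a list of queries that together cover every subset of $V$. As in Section 3, calling Ext on a query that covers a minimum solution yields an α-approximate solution. It therefore suffices to construct, in time $O^*(d^n)$, a cover for $U$ of total cost $O^*(d^n)$.

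*One block.* Let $|V|=m\ge1$. Generate queries on $V$ as in Section 3, but with $T=(m+1)Kd^m$. The bound (4) holds for every subset $S$, so each subset is left uncovered with probability at most $e^{-m}<2^{-m}$. By the union bound and (3), there is a cover of cost at most $K(m+1)^3d^m$.

The greedy algorithm thus finds a cover of cost at most $K(m+1)^4d^m$. It runs for at most $2^m$ rounds, and each round compares $(m+1)2^m$ queries with at most $2^m$ subsets. Its running time is $O^*(8^m)$.

*The product.* Let $b=\lceil\ln8/\ln d\rceil$, which is a constant. Partition $U$ into at most $b$ nonempty blocks of size at most $\lceil n/b\rceil$. Compute a cover for each block, in total time $O^*(8^{n/b})\le O^*(d^n)$.

For every choice of one query $(X_i,\ell_i)$ from each block's cover, output the query $\left(\bigcup_iX_i,\ \sum_i\ell_i\right)$. Both conditions in (5) add over the blocks, so these queries form a cover for $U$. Costs multiply, so the total cost is at most
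$$\left(K(n+1)^4\right)^b d^{\,n}=O^*(d^n).$$
Every query costs at least 1, so this also bounds the number of queries to be listed. ∎

The degree of the polynomial factor in Theorem 3 depends on α and $c$, and the construction uses exponential space. The randomized algorithm of Section 3 needs only polynomial space beyond that used by Ext.
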